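# Exact tail asymptotics of the double QBD process without spatial homogeneity: Sharp conditions and marginal distributions in all directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a skip free Markov chain on the two dimensional nonnegative integer quadrant whose transition probabilities may differ at every state and only converge at infinity. Under two summability conditions on this convergence, we derive exact tail asymptotics for the stationary probabilities along the axes and for the stationary marginal distribution in every nonnegative direction, rational or not. The four power factors known for the homogeneous double QBD process persist, and no others appear. Both conditions are sharp: the conclusion can fail under any monotone rate that violates one of them. We illustrate the results by a two node network with state dependent service rates.

## 1 Introduction

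We study a Markov chain on $\mathbb Z_+^2$ whose jumps are at most one in each coordinate. If its jump law is constant on the interior and on each axis, it is the double quasi-birth-and-death (QBD) process of Miyazawa [16]. For this process, Kobayashi and Miyazawa [11] treated the stationary probabilities on the axes and the marginal tails in the directions $(1,0)$, $(0,1)$ and $(1,1)$. They obtained asymptotics of the form
$$n^{\kappa}e^{-\tau n},\qquad \kappa\in\{-\tfrac32,-\tfrac12,0,1\},$$
with a periodic factor in an arithmetic case. Li and Zhao [14] studied the same problem by the kernel method. Marginals in other directions were left open in [11].

Several extensions are known. Kobayashi and Miyazawa [12] allowed unbounded upward jumps, and found the decay rates of all marginals and some exactly exponential cases. Ignatiouk-Robert [10] classified the exact asymptotics of the point probabilities for such jumps. Ozawa and Kobayashi [18] and Ozawa [17] added a finite background process. Related results are due to Borovkov and Mogul'skii [2], Foley and McDonald [8] and, for marginals of reflecting Brownian motion, Dai and Miyazawa [4].

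In these results on the quadrant, the transition law is exactly homogeneous away from strips of bounded width along the axes. Chains that are only asymptotically homogeneous are well understood on the half line [1, 5]. Korshunov [13] has announced a study of the quadrant, but the abstract states no result, and we know of no published one.

We aim to remove homogeneity under the weakest possible rates. Two rates are involved. The dependence of the jump law on the distance $j$ from an axis must be summable with weight $j$. The remaining inhomogeneity must be summable in the distance from the origin. Under these conditions we find the exact asymptotics along the axes (Theorem 1) and for the marginals in all directions (Theorem 2). Theorem 3 shows that neither rate can be relaxed. For the homogeneous process, Theorem 2 answers the question on general directions in the non-arithmetic case.

Without homogeneity, the stationary equation no longer closes in terms of two boundary generating functions. We therefore use a different method. A time reversal argument shows that a radially summable perturbation changes all stationary probabilities by a uniformly small factor. This reduces the problem to half planes, which we treat in convolution algebras of the kind used in [3]. The perturbation series are summed in the manner of Khasminskii's lemma. The weight $j$ is familiar from scattering theory for Jacobi matrices [20].

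The paper has seven sections. Section 2 introduces the model and Section 3 the method. The asymptotics are derived in Section 4, and their conditions are shown to be sharp in Section 5. Section 6 gives an application and Section 7 some remarks. Three lemmas are proved in the Appendix.

## 2 Asymptotically homogeneous double QBD process and convergence domain

Let $S=\mathbb Z_+^2$, $|x|=\max(|x_1|,|x_2|)$ and $\langle x\rangle=1+|x|$, with the same notation for scalars. Vector inequalities are componentwise. The letters $C,\delta$ denote positive constants that may change at each occurrence, and $\sim$ means that the ratio tends to one.

The chain has kernel $P(x,x+e)=p_x(e)$ on $S$, where $e\in\{-1,0,1\}^2$. We are also given jump laws $p,p^{(1)}_j,p^{(2)}_j$, $j\ge0$, on $\{-1,0,1\}^2$. They define three limit chains:

- $P_+$ on $\mathbb Z^2$, with jump law $p$;
- $P_1$ on $\mathbb Z\times\mathbb Z_+$, with jump law $p^{(1)}_j$ on the row $x_2=j$;
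- $P_2$ on $\mathbb Z_+\times\mathbb Z$, with jump law $p^{(2)}_j$ on the column $x_1=j$.

Put $\varepsilon_j=\|p^{(1)}_j-p\|_1+\|p^{(2)}_j-p\|_1$. We assume the following.

**(i)** $P,P_+,P_1,P_2$ are irreducible.

**(ii)** $\sum_j j\varepsilon_j<\infty$.

**(iii)** For a nonincreasing $r$ with $\sum_n r(n)<\infty$,
$$\|p_x-p^{(1)}_{x_2}\|_1\le r(x_1)\ \text{ if } x_2\le x_1,\qquad \|p_x-p^{(2)}_{x_1}\|_1\le r(x_2)\ \text{ if } x_1<x_2 .$$

By (ii), $\bar\varepsilon_j=\sum_{l\ge j-1}\varepsilon_l$, $j\ge1$, is nonincreasing and summable.

Let $\gamma(\theta)=\sum_ep(e)e^{\theta\cdot e}$ and $m=\nabla\gamma(0)$. If $m\neq0$, then $\Gamma=\{\gamma\le1\}$ is compact and strictly convex, with interior $\Gamma^\circ=\{\gamma<1\}$. Let $\theta_k^{\max}=\max_\Gamma\theta_k$. Denote the section of $\Gamma$ at $\theta_1=u$ by $[\underline\xi_2(u),\bar\xi_2(u)]$, and define $\underline\xi_1,\bar\xi_1$ symmetrically.

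Start the $P_1$-chain $Z$ at the origin, and let $T$ be its first return time to row $0$. Define
$$f_1(u)=\mathbb E\big[e^{uZ_1(T)};T<\infty\big],\qquad \beta_1=\sup\{u\in[0,\theta_1^{\max}]:f_1(u)\le1\},$$
and $f_2,\beta_2$ symmetrically. Our stability condition is:

**(iv)** $m$ has a negative entry, and $\beta_1,\beta_2>0$.

Fatou's lemma gives $f_1(\beta_1)\le1$, and strict convexity gives $f_1<1$ on $(0,\beta_1)$. We say that axis 1 is

- *positive* if $\beta_1<\theta_1^{\max}$;
- *null* if $\beta_1=\theta_1^{\max}$ and $f_1(\beta_1)=1$;
- *transient* if $\beta_1=\theta_1^{\max}$ and $f_1(\beta_1)<1$.

We call axis 1 *driven* if $\underline\xi_2(\beta_1)\ge\beta_2$, and then put $\tau_1=\bar\xi_1(\beta_2)$. Otherwise it is *autonomous*, and $\tau_1=\beta_1$. The same terms apply to axis 2.

**Remark 1.** For the double QBD process, (ii) and (iii) are trivial and $f_1(u)=\gamma_1(u,\underline\xi_2(u))$ in the notation of [11]. Hence $\beta_1=\theta_1^{(1,\Gamma)}$, and axis 1 is driven exactly in category II. The stability condition of [11] implies (iv); see Section 2 there. Our (i) excludes the arithmetic case, and the degenerate case in which the chain cannot move from an axis into the interior.

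**Lemma 1.** At most one axis is driven. If axis 1 is driven, then $0<\tau_1\le\beta_1$, $\underline\xi_2(\tau_1)=\tau_2=\beta_2$, axis 2 is positive, and $v=\nabla\gamma(\tau)$ satisfies $v_1>0\ge v_2$.

*Proof.* We have $\underline\xi_2(0)\le0<\beta_2\le\underline\xi_2(\beta_1)$. By convexity, there is a unique $u\in(0,\beta_1]$ with $\underline\xi_2(u)=\beta_2$. The gradient $v$ at $(u,\beta_2)$ has $v_2\le0$. Since $\gamma(0)=1$, strict convexity gives $v\cdot(u,\beta_2)>0$, so $v_1>0$. Hence $\underline\xi_1(\beta_2)<u=\bar\xi_1(\beta_2)$. Thus axis 2 is autonomous and $\beta_2<\theta_2^{\max}$. ∎

Let
$$K=\{\theta\in\Gamma:\theta\le\tau\},\qquad \theta^{(1)}=(\tau_1,\underline\xi_2(\tau_1)),\qquad \theta^{(2)}=(\underline\xi_1(\tau_2),\tau_2).$$
By Lemma 1, both points lie in $K$, and axis 1 is autonomous if and only if $\theta^{(1)}_2<\tau_2$. By (iv), the interior $K^\circ$ contains a positive vector.

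The next lemma, proved in Appendix A, uses (ii) and (iii) only through $\varepsilon_j\to0$ and $r(n)\to0$.

**Lemma 2.** (a) If $\theta\in\Gamma^\circ$ and $0<\theta_1<\beta_1$, there is a function $V_\theta$ on $\mathbb Z\times\mathbb Z_+$ with $e^{\theta\cdot x}\le V_\theta(x)\le Ce^{\theta\cdot x}$ and $P_1V_\theta\le(1-\delta)V_\theta$.

(b) $P$ is positive recurrent, and its return time to $0$ has an exponential moment. Its stationary law $\nu$ satisfies $\sum_x\nu(x)e^{\theta\cdot x}<\infty$ for $\theta\in K^\circ$.

(c) Neighbouring states are joined by paths of bounded length whose probability is at least $\delta$. In particular,
$$\nu(y)\le C\nu(x)\qquad\text{for }|x-y|\le1.\tag{1}$$

Let $\theta\in K$. If a direction $d$ is not in the normal cone of $K$ at $\theta$, then $(\theta'-\theta)\cdot d>0$ for some $\theta'\in K^\circ$ arbitrarily near $\theta$. By (b) and compactness,
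$$\nu(x)e^{\theta\cdot x}\le Ce^{-\delta|x|}\tag{2}$$
on every closed cone that meets this normal cone only at $0$.

## 3 Half plane method

### 3.1 Approximation by time reversal

**Lemma 3.** Let $\rho$ be nonincreasing and summable. Let $P'$ be a skip free stochastic kernel on $S$ with $\|p'_x-p_x\|_1\le\rho(|x|)1(|x|\ge M)$. For large $M$, $P'$ is irreducible and positive recurrent, and its stationary law satisfies
$$\sup_x|\nu'(x)/\nu(x)-1|\to0\qquad(M\to\infty).$$

*Proof.* The paths in Lemma 2(c) persist, so $P'$ is irreducible. Let $Q$ be $P$ with the transitions into $0$ deleted, and let $G=\sum_\ell Q^\ell$. Then $\nu=\nu(0)G(0,\cdot)$.

Let $\hat T$ be the hitting time of $0$ for the time reversed chain. Reversing paths gives
$$\hat{\mathbb P}_x(\hat T=\ell)=\nu(0)Q^\ell(0,x)/\nu(x).$$
It also shows that $\hat G(x,z)=\nu(z)G(z,x)/\nu(x)$ is the mean number of visits to $z$ up to time $\hat T$.

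Lemma 2(b) and (1) give $\hat{\mathbb E}_xe^{\delta\hat T}\le C^{\langle x\rangle}$. By Jensen's inequality, $\hat{\mathbb E}_x\hat T\le C\langle x\rangle$. The strong Markov property at the entrance to $\{|z|\le n\}$ now yields
$$\sum_{|z|\le n}\hat G(x,z)\le C\langle n\rangle\qquad\text{for all }x.$$

Let $D=P'-P$. By (1), $(\nu|D|)(z)\le C\rho(M\vee(|z|-1))\nu(z)$. Summation by parts gives $\nu|D|G\le\eta_M\nu$, where
$$\eta_M=C\Big(M\rho(M)+\sum_{n\ge M}\rho(n)\Big)\to0 .$$
Hence $G'(0,\cdot)=\sum_{k\ge0}G(0,\cdot)(DG)^k$ converges absolutely. It differs from $G(0,\cdot)$ by a relative error of at most $\eta_M/(1-\eta_M)$. Normalizing completes the proof. ∎

On a cone $\{x_2<\sigma x_1\}$, the distance $\|p_x-p^{(1)}_{x_2}\|_1$ is at most $r(|x|)+2\bar\varepsilon_{\lceil|x|/\sigma\rceil}$. Thus Lemma 3 allows us to replace $P$ by $P_1$ on
$$\mathcal C=\{x\in S:x_2<\sigma x_1,\ |x|\ge M\}.$$
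Likewise, we may replace $P$ by $P_+$ far out in a cone whose edges lie in the open quadrant. The new chain satisfies (i)–(iv) with the same limit chains.

Upper bounds for $\nu'$ pass to $\nu$. So does any statement "$\nu'(g_t)/H(t)$ has a positive limit", where $g_t\ge0$ and $H$ do not depend on $M$. To see this, let $t\to\infty$ and then $M\to\infty$. We refer to this replacement as the *reduction*.

### 3.2 Convolution algebras

For a sequence $a$ on $\mathbb Z$, write $\Sigma a=\sum_na(n)$. Let $\delta_k$ be the unit mass at $k$.

Let $\mathcal A$ consist of the $a$ for which $\langle n\rangle^{3/2}a(n)$ has a finite limit $\Lambda(a)$ at $+\infty$ and the limit $0$ at $-\infty$. It is complete under $[a]=\sup_n\langle n\rangle^{3/2}|a(n)|$. Singling out the largest summand gives
$$[a_1*\dots*a_k]\le k^{3/2}\sum_i[a_i]\prod_{l\ne i}\|a_l\|_1,\qquad \Lambda(a*b)=\Lambda(a)\Sigma b+\Lambda(b)\Sigma a.\tag{3}$$
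So if $a\in\mathcal A$ and $\|a\|_1<1$, then $\sum_ka^{*k}\in\mathcal A$, with tail constant $\Lambda(a)/(1-\Sigma a)^2$.

Let $\mathcal B\supset\mathcal A$ consist of the $a\in\ell^1$ with $na(n)\to0$ as $|n|\to\infty$. It is a Banach algebra under $\|a\|_{\mathcal B}=\|a\|_1+\sup_n|na(n)|$. Splitting the sum at $|t-hn|=|t|/2$ gives, for $h\ge0$,
$$\sum_n|a(n)|\langle t-hn\rangle^{-1/2}\le C_h\|a\|_{\mathcal B}\langle t\rangle^{-1/2}.\tag{4}$$
Finitely supported sequences are dense in $\mathcal B$. Therefore, for a function that is $O(\langle t\rangle^{-1/2})$ on the whole line, convolution with $a\in\mathcal B$ multiplies an asymptotic $Ct^{-1/2}$ by $\Sigma a$.

For sequences $a_l$ and a probability law $a$, put $a_{i,k}=a_{i+1}*\dots*a_k$ and $a_{i,i}=\delta_0$. Telescoping gives
$$a_{i,k}=\sum_{l=i}^k\Psi_{i,l}*a^{*(k-l)},\qquad \Psi_{i,i}=\delta_0,\quad \Psi_{i,l}=a_{i,l-1}*(a_l-a).\tag{5}$$
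Suppose that $\sup_k\|a^{*k}\|<\infty$ and $\sum_l\|a_l-a\|<\infty$, in $\ell^1$ or in $\mathcal B$. Then Gronwall's inequality bounds $\|a_{i,k}\|$ uniformly, and $\sum_{l\ge i}\Sigma\Psi_{i,l}=\prod_{l>i}\Sigma a_l$.

For a nonzero vector $c\ge0$ and $\alpha>0$, let $\psi(t)=e^{-\alpha t}1(t\ge0)$. Put
$$\chi(t)=e^{-\alpha(d\lceil t/d\rceil-t)}\quad\text{if } c_1\mathbb Z+c_2\mathbb Z=d\mathbb Z\text{ for some }d>0,$$
and $\chi=1$ otherwise. Both $c_1$ and $c_2$ are periods of $\chi$. If $c_1>0$, then periodicity or Weyl's equidistribution theorem gives, uniformly in $t$,
$$\frac1J\sum_{j=1}^J\sum_{n\in\mathbb Z}\psi(c_1n+c_2j-t)\to C\chi(t)\qquad(J\to\infty).\tag{6}$$

The next lemma is a variant of the local estimates of Doney [6]. It is proved in Appendix B.

**Lemma 4.** Let $a\in\mathcal A$ be a probability law with $\Lambda(a)>0$. Then, for $k\ge1$,
$$a^{*k}(n)\le C\min\big(k^{-2},\langle n\rangle^{-1},k\langle n\rangle^{-3/2}\big).$$
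Furthermore, for $c_1>0$,
$$\sum_{k\ge0}a^{*k}(n)\sim Cn^{-1/2},\qquad \sum_{k\ge0}\sum_na^{*k}(n)\psi(c_1n+c_2k-t)\sim C\chi(t)t^{-1/2}$$
at $+\infty$, and both sums are $O(\langle\cdot\rangle^{-1/2})$ on the whole line.

### 3.3 The Green function of the half plane

Fix $u\in(0,\theta_1^{\max}]$, and abbreviate $\underline\xi=\underline\xi_2(u)$ and $\bar\xi=\bar\xi_2(u)$. We call $u$ *critical* if $u=\theta_1^{\max}$, that is, if $\underline\xi=\bar\xi$. Let $\|\cdot\|$ be the norm of $\mathcal B$ if $u$ is critical, and that of $\ell^1$ otherwise.

Let $q_j(n),a_j(n),b_j(n)$ be $e^{un}p^{(1)}_j(n,e_2)$ for $e_2=-1,0,1$, respectively. Let $e^{-un}R_j(n)$ be the mean number of visits of the $P_1$-chain to $(n,j)$, starting from $(0,j)$, before it goes below row $j$. Then
$$R_j=\sum_{k\ge0}F_j^{*k},\qquad F_j=a_j+b_j*R_{j+1}*q_{j+1},\qquad \|F_0\|_1=f_1(u).\tag{7}$$

Put $\zeta_j=e^{-\underline\xi}R_j*q_j$ and $\omega_j=e^{\bar\xi}b_{j-1}*R_j$ for $j\ge1$. Let $G_1=\sum_\ell P_1^\ell$. Decompose a path according to its lowest row $i$, its first passages down to that row, and its last exits on the way up. This gives
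$$G_1(y,x)=e^{u(y_1-x_1)}\sum_{i=0}^{x_2\wedge y_2}e^{\underline\xi(y_2-i)-\bar\xi(x_2-i)}\,(\zeta_{i,y_2}*R_i*\omega_{i,x_2})(x_1-y_1).\tag{8}$$

We omit the row index for the corresponding quantities of $P_+$. Tilt $p$ by $(u,\underline\xi)$. The vertical drift is then nonpositive, and $\zeta$ is the law of the horizontal displacement at the first downward passage. So $\Sigma\zeta=1$. The numbers $e^{\underline\xi}$ and $e^{\bar\xi}$ are the roots of $\Sigma b\,z^2+(\Sigma a-1)z+\Sigma q$, so $\Sigma\omega=1$ too.

Varying $u$ shows that, for noncritical $u$, the means of $\zeta$ and $\omega$ are $\underline\xi_2'(u)$ and $-\bar\xi_2'(u)$. Also $R(n)>0$ for all $n$, since the steps of a path can be reordered with the upward ones first.

Let $\kappa^\circ=0,-\frac12,-\frac32$ according as axis 1 is positive, null or transient. The following lemma is proved in Appendix C.

**Lemma 5.** Let $0<u\le\beta_1$. If axis 1 is positive, part (a) also holds for $u$ slightly larger than $\beta_1$.

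(a) $\sup_{j\ge1}\|R_j\|<\infty$ and $\|\zeta_j-\zeta\|+\|\omega_j-\omega\|\le C\bar\varepsilon_j$. The norms $\|\zeta_{i,k}\|$ and $\|\omega_{i,k}\|$ are bounded uniformly in $0\le i\le k$.

(b) If $u$ is critical, then $\zeta$, $\omega$ and $R_j$, $j\ge1$, belong to $\mathcal A$ and have positive tail constants. Moreover, $\sup_{j\ge1}[R_j]<\infty$.

(c) If $u<\beta_1$, then $R_0\in\ell^1$. If $u=\beta_1$, then $R_0(n)\sim Cn^{\kappa^\circ}$ at $+\infty$, and $R_0$ decays exponentially at $-\infty$.

In particular, $G_1$ is finite, and the products $\prod_j\Sigma\zeta_j$ and $\prod_j\Sigma\omega_j$ converge to positive numbers.

### 3.4 The stationary equation on a cone

Suppose that $P=P_1$ on $\mathcal C$. Let $\partial\mathcal C$ be the set of states within distance one of both $\mathcal C$ and $S\setminus\mathcal C$. Put $s=\nu1_{\mathcal C}-(\nu1_{\mathcal C})P_1$. This is the inflow into $\mathcal C$ minus the outflow from it, so $|s|\le\nu1_{\partial\mathcal C}$. Since $\nu$ is finite and $P_1$ is transient, iteration gives
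$$\nu1_{\mathcal C}=sG_1.\tag{9}$$

Let $G_{\mathcal C}$ be the Green function of the chain killed outside $\mathcal C$. The cycle formula for $\nu$ at $y\in\mathcal C$ gives
$$\nu(x)\ge\nu(y)\,G_{\mathcal C}(y,x)/G_{\mathcal C}(y,y).\tag{10}$$

We also use a *comparison principle*. If $\mu\ge0$, $\mu P_1\le\mu$, and $\nu\le\mu$ on $\partial\mathcal C$, then $\nu\le\mu$ on $\mathcal C$. This holds because, by a last exit decomposition, $\nu$ is the minimal nonnegative solution of the stationary equation on $\mathcal C\setminus\partial\mathcal C$ with its given boundary values. Both (10) and this principle also hold on a cone where $P=P_+$, with $P_+$ in place of $P_1$.

**Lemma 6.** Let axis 1 be autonomous, and let $P=P_1$ on $\mathcal C$. Then $\sum_y|s(y)|\langle y\rangle^ke^{\theta^{(1)}\cdot y}<\infty$ for every $k$.

Let $g_t\ge0$ be functions on the half plane. Suppose that, for all $y\in S$,
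$$G_1g_t(y)\le C\langle y\rangle^Ce^{\theta^{(1)}\cdot y}H(t),$$
that $G_1g_t(y)/H(t)$ converges as $t\to\infty$, and that the limit at $y=(l,0)$ is $C_0e^{\tau_1l}$ with $C_0>0$. Then $\nu(g_t1_{\mathcal C})/H(t)$ has a positive limit.

*Proof.* The normal cone of $K$ at $\theta^{(1)}$ is generated by $(1,0)$ and $\nabla\gamma(\theta^{(1)})$. It does not contain $(1,\sigma)$. Choose $\theta'\in K^\circ$ with $\theta'_1>0$ and $(\theta'-\theta^{(1)})\cdot(1,\sigma)>0$. Then $\langle y\rangle^ke^{\theta^{(1)}\cdot y}\le C_kV_{\theta'}(y)$ on $\partial\mathcal C$.

Lemma 2(b) gives the first claim. The limit exists by (9) and dominated convergence.

For positivity, stop the $P_1$-chain when it leaves $\mathcal C$. Since $V_{\theta'}$ is superharmonic,
$$G_{\mathcal C}g_t(y)\ge G_1g_t(y)-CV_{\theta'}(y)H(t).$$
At $y=(l,0)$, the right side is at least $(C_0e^{\tau_1l}-Ce^{\theta_1'l}+o(1))H(t)$. As $\theta'_1<\tau_1$, we may take $l$ large and apply (10). ∎

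## 4 Exact tail asymptotics

Throughout this section, we assume (i)–(iv).

### 4.1 The boundary probabilities

**Theorem 1.** For every $j\ge0$, there is a $C_j>0$ such that
$$\nu(n,j)\sim C_j\,n^{\kappa_1}e^{-\tau_1n}\qquad(n\to\infty),$$
where $\kappa_1$ is given by the following table.

| Axis 1 | positive | null | transient |
|---|---|---|---|
| autonomous | $0$ | $-1/2$ | $-3/2$ |
| driven, $\tau_1<\beta_1$ | $0$ | $0$ | $0$ |
| driven, $\tau_1=\beta_1$ | $1$ | $0$ | $-1/2$ |

Furthermore,
$$\nu(x)e^{\theta^{(1)}\cdot x}\le C\langle x_2\rangle^C\langle x_1\rangle^{\kappa_1}\qquad\text{for }x_2<x_1.\tag{11}$$
The symmetric statements hold for axis 2, with an exponent $\kappa_2$.

**Remark 2.** For the homogeneous process and $j=0$, these are the asymptotics of Theorems 2 and 3 of [11]. In general, the radial perturbation in (iii) affects only the constants $C_j$. The laws $p_j^{(k)}$ affect the rates and exponents only through $f_1$ and $f_2$.

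*Proof of Theorem 1 for an autonomous axis.* Make the reduction with $\sigma=1$, and take $u=\tau_1$. By Lemma 5 and (3), each convolution in (8), evaluated at $n$, is at most $C\langle x_2\rangle^C\langle y_2\rangle^C\langle n\rangle^{\kappa^\circ}$. After division by $n^{\kappa^\circ}$ it converges as $n\to\infty$, and the limit is positive for $i=0$. Hence
$$G_1(y,x)\le C\langle x_2\rangle^C\langle y\rangle^C\langle x_1\rangle^{\kappa^\circ}e^{\theta^{(1)}\cdot(y-x)}.$$
Lemma 6, with $g_n=1_{\{(n,j)\}}$, gives the asymptotics. The bound (11) follows from (9) and the first claim of Lemma 6. ∎

For a driven axis, we need to know how a positive axis acts on the interior.

**Lemma 7.** Let axis 1 be autonomous and positive, and suppose that $\bar\theta=(\tau_1,\bar\xi_2(\tau_1))\le\tau$. Let $v=\nabla\gamma(\bar\theta)$. Put $\sigma^*=v_2/v_1$ if $v_1>0$, and $\sigma^*=\infty$ otherwise.

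There is a $C_*>0$ such that, on every cone $\{x_2\le\sigma x_1\}$ with $0<\sigma<\sigma^*$, the function $\nu(x)e^{\bar\theta\cdot x}$ is bounded and tends to $C_*$ as $x_2\to\infty$.

*Proof.* Take $\sigma<\sigma''<\sigma'<\sigma^*$, and make the reduction with slope $\sigma'$. Let $u=\tau_1$. In (8) and (9), the term $i=0$ contributes $(\Phi*R_0*\omega_{0,x_2})(x_1)$ to $\nu(x)e^{\bar\theta\cdot x}$, where
$$\Phi=\sum_ys(y)e^{\theta^{(1)}\cdot y}\,\delta_{y_1}*\zeta_{0,y_2}\in\ell^1 .$$
The sequence $\Phi*R_0$ is bounded. It equals $e^{\tau_1n}\nu(n,0)$ for large $n$, so it has a positive limit.

The normalized laws $\omega_l/\Sigma\omega_l$ differ summably from $\omega$ in total variation. By coupling and the law of large numbers, $\omega_{0,j}$ concentrates at $j(v_1/v_2+o(1))$. On our cone, $x_1-x_2v_1/v_2\ge\delta x_2$. So this contribution is bounded and has a positive limit.

For the other terms, let $\theta'=\bar\theta+h(\sigma'',-1)$ with a small $h>0$. Then $\theta'\in\Gamma^\circ$. By Lemma 5(a) with $u=\theta'_1$, the terms $i\ge1$ of (8) sum to at most $Ce^{\theta'\cdot(y-x)}$.

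Since $\bar\theta\in K$ and $(\theta'-\bar\theta)\cdot(1,\sigma')<0$, Lemma 2(b) gives $\sum_y|s(y)|e^{\theta'\cdot y}<\infty$. On our cone, $(\theta'-\bar\theta)\cdot x\ge h(\sigma''-\sigma)x_1$. So these terms are exponentially negligible. The limit does not depend on $\sigma$, because the cones are nested. ∎

*Proof of Theorem 1 for a driven axis.* Make the reduction with $\sigma=1$. Take $u=\tau_1$, so that $\underline\xi=\tau_2$. By Lemma 1, Lemma 7 applies to axis 2 with $\bar\theta=\tau$ and $\sigma^*=\infty$. Hence $\nu(x)e^{\tau\cdot x}$ is bounded on each cone $\{x_1\le\sigma x_2\}$, and tends there to $C_*$ as $x_1\to\infty$.

Apart from a finite set, $s$ is supported on the four diagonals $y_1-y_2=d$, $d=-1,0,1,2$. Along each of them, $s(y)e^{\tau\cdot y}$ has a limit $s_d$. Count the crossings of the diagonal under the tilted law $p(e)e^{\tau\cdot e}$, whose mean is $v=\nabla\gamma(\tau)$. This gives
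$$\sum_ds_d=C_*(v_1-v_2)>0 .$$

By (8) and (9), for $x\in\mathcal C$,
$$\nu(x)e^{\tau\cdot x}=\sum_{i=0}^{x_2}e^{-(\bar\xi-\underline\xi)(x_2-i)}(\Phi_i*R_i*\omega_{i,x_2})(x_1),\tag{12}$$
where
$$\Phi_i=\sum_{y:\,y_2\ge i}s(y)e^{\tau\cdot y}\,\delta_{y_1}*\zeta_{i,y_2}.$$

Put $\kappa^*=-\frac12$ if $u$ is critical, and $\kappa^*=0$ otherwise. Let $U=\sum_k(\delta_1*\zeta)^{*k}$. Then $U(n)\sim Cn^{\kappa^*}$ and $U(n)\le C\langle n\rangle^{\kappa^*}$. This follows from Lemma 4 in the critical case. Otherwise it is the renewal theorem, as $\zeta$ has full support and a positive mean.

Apply (5) to the sequences $\delta_1*\zeta_l$. We obtain
$$\sum_{k\ge i}\delta_{k-i}*\zeta_{i,k}=U*\Psi_i,\qquad \sup_i\|\Psi_i\|<\infty,\qquad \Sigma\Psi_i>0.$$
The summands on the left are nonnegative, and each is $o(n^{\kappa^*})$. Therefore, using (4) in the critical case,
$$\Phi_i(n)\sim C'_in^{\kappa^*}\ \text{ with }C'_i>0,\qquad |\Phi_i(n)|\le C\langle n-i\rangle^{\kappa^*}.$$
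Moreover, $\Phi_0$ decays exponentially at $-\infty$. Indeed, $\underline\xi_2(u-h)<\underline\xi_2(u)$ for small $h>0$, so Lemma 5(a) at $u-h$ gives $\sum_n|\Phi_0(n)|e^{-hn}<\infty$.

Now use Lemma 5(c) to convolve $\Phi_0$ with $R_0$.

- If $\tau_1<\beta_1$, or if axis 1 is transient, then $\|R_0\|<\infty$, and the exponent $\kappa^*$ is preserved.
- In the remaining positive and null cases, the exponent is $\kappa^*+\kappa^\circ+1$, which equals $1$ and $0$, respectively.

Thus $\Phi_0*R_0(n)\sim Cn^{\kappa_1}$. Convolution with $\omega_{0,j}$ preserves this form. When $\kappa_1=1$, we use here that $\omega_{0,j}$ has first absolute moment $O(j)$, by Lemma 5(a) at $u\pm h$.

The terms $i\ge1$ in (12) have exponent $\kappa^*\le\kappa_1$ and positive constants. This proves the asymptotics. The same estimates, summed over $i$, prove (11). ∎

For a driven axis 1, we shall also need the bound
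$$\nu(x)e^{\tau\cdot x}\le C\big(1+\langle x_1\rangle^{\kappa_1}e^{-\delta x_2}\big),\qquad x\in S.\tag{13}$$
Outside $\mathcal C$, this is Lemma 7. For noncritical $u$, it follows by summing the geometric factors in (12).

For critical $u$, let $\mu(x)=e^{-\tau\cdot x}\Sigma\omega_{0,x_2}$. Here $e^{-\tau_2j}\Sigma\omega_{0,j}$ is the tilted occupation weight of row $j$ during an excursion from row $0$. So $\mu P_1\le\mu$, because $f_1(u)\le1$. Since $\Sigma\omega_{0,j}$ is bounded above and away from zero, the comparison principle gives (13).

### 4.2 The marginal distributions

Let $L$ have law $\nu$, and let $c\ge0$ be any nonzero vector. Put
$$\alpha=\max\{a:ac\le\theta'\text{ for some }\theta'\in K\},\qquad\theta=\alpha c .$$
If $\theta<\tau$ fails, number the axes so that $\theta_1=\tau_1$. If $\theta=\tau$, number them so that axis 2 is autonomous. With the $C_j$ of Theorem 1, define the $c_1$-periodic function
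$$\varpi_1(t)=c_1^{-\kappa_1}\sum_{j\ge0}C_je^{\theta_2j}\sum_{n\in\mathbb Z}\psi(c_1n+c_2j-t),$$
and define $\varpi_2$ symmetrically. These series converge wherever they are used below.

**Theorem 2.** As $t\to\infty$,
$$\mathbb P(c\cdot L\ge t)\sim\varpi(t)\,t^\kappa e^{-\alpha t},$$
where $\varpi$ is bounded and bounded away from zero, and is given together with $\kappa$ as follows.

(a) If $\theta<\tau$, then $\kappa=0$ and $\varpi=C\chi$.

(b) If $\theta=\tau$ and axis 1 is driven, then $\kappa=1$ and $\varpi=C\chi+1(\kappa_1=1)\varpi_1$.

(c) If $\theta=(\tau_1,\bar\xi_2(\tau_1))$ and axis 1 is autonomous, then $\varpi=C\chi$. The exponent $\kappa$ is $1$, $0$ or $-\frac12$ according as axis 1 is positive, null or transient.

(d) In all other cases, $\kappa=\kappa_1$. Here $\varpi=\varpi_1$ if $\theta\ne\tau$, and $\varpi=\varpi_1+\varpi_2$ if $\theta=\tau$.

**Remark 3.** For $c=(1,0),(0,1),(1,1)$ and integer $t$, the function $\varpi$ is constant. In case (d), it is not constant even if $c_1/c_2$ is irrational, since it jumps at the multiples of $c_1$. So the oscillating factor cannot be avoided.

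**Remark 4.** For a transient axis, (c) gives $\kappa=-\frac12$, whereas Theorems 4(d) and 5(e) of [11] state a purely geometric tail. The pole used there is cancelled, because its numerator vanishes by the stationary equation on the curve $\gamma=1$.

*Proof of Theorem 2.* Put $\tilde\nu(x)=\nu(x)e^{\theta\cdot x}$. Then
$$e^{\alpha t}\,\mathbb P(c\cdot L\ge t)=\sum_x\tilde\nu(x)\psi(c\cdot x-t).\tag{14}$$

*Case (a).* No point $\theta'\ne\theta$ of $K$ satisfies $\theta'\ge\theta$. Otherwise, mixing $\theta'$ with $\theta^{(1)}$ or $\theta^{(2)}$ would contradict the maximality of $\alpha$. Hence $\gamma(\theta)=1$ and $v=\nabla\gamma(\theta)\ge0$. In fact $v>0$, because $\theta_k<\theta_k^{\max}$ for $k=1,2$.

By the reduction, we may assume that $P=P_+$ far out in a cone around $v$. By (2), $s=\nu-\nu P_+$ satisfies $|s(y)|e^{\theta\cdot y}\le Ce^{-\delta|y|}$. As in (9), $\nu=s\sum_\ell P_+^\ell$.

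Let $Y_\ell$ be the random walk with jump law $p(e)e^{\theta\cdot e}$, started at $0$. Then (14) equals
$$\sum_ys(y)e^{\theta\cdot y}\sum_\ell\mathbb E\,\psi(c\cdot Y_\ell+c\cdot y-t).$$
Since $c\cdot v>0$, the key renewal theorem [7, Ch. XI] shows that the inner sum is bounded and asymptotic to $C\chi(t)$. So (14), divided by $\chi(t)$, converges.

Started deep in the cone, the tilted walk stays in it forever with positive probability. It then crosses each level $t$ with bounded overshoot. By (10), the limit is positive.

*Case (b).* Here $c>0$. By Lemma 7, $\tilde\nu(x)\to C_*$ on every closed subcone of the open quadrant. We split (14) into three parts.

- By Theorem 1, the rows $j\le J$ contribute $t$ times the $J$th partial sum of $\varpi_1$, plus $o(t)$, if $\kappa_1=1$. Otherwise they contribute $o(t)$.
- By (13), the rows $J<j\le\eta t$ and the columns $x_1\le\eta t$ contribute at most $C(\eta+e^{-\delta J})t$.
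- By (6), the rest contributes $(C\chi(t)+O(\eta)+o(1))t$.

Let $t\to\infty$, and then $J\to\infty$ and $\eta\to0$.

*Case (c), positive axis.* The gradient $v=\nabla\gamma(\theta)$ has $v_2>0$. Also $\theta^{(2)}\neq\theta$, $\theta^{(2)}_1\le\theta_1$ and $\theta^{(2)}_2\ge\theta_2$. So $v\cdot(\theta^{(2)}-\theta)<0$ forces $v_1>0$.

By Lemma 7, $\tilde\nu$ tends to $C_*$ in directions strictly between axis 1 and $v$. Consider directions strictly between $v$ and axis 2. If $\theta=\tau$, then $\tilde\nu$ has a positive limit there, by Lemma 7 for axis 2. If $\theta_2<\tau_2$, it is exponentially small there, by (2). The same results bound $\tilde\nu$ outside any cone around $v$.

Inside such a cone, make the reduction to $P_+$ and compare $\nu$ with the invariant measure $e^{-\theta\cdot x}$. This shows that $\tilde\nu$ is bounded on all of $S$. Hence thin cones around $v$ and the axes contribute to (14) an arbitrarily small multiple of $t$. If $c_2=0$, the cone around axis 2 is instead negligible by (2). Now (6) shows that (14) is asymptotic to $C\chi(t)t$.

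*Case (c), null or transient axis.* Here $\theta=\theta^{(1)}$, and $u=\tau_1$ is critical. Make the reduction with $\sigma=1$. By (2), the complement of $\mathcal C$ is negligible. For $g_t(x)=1(c\cdot x\ge t)$, formula (8) gives
$$e^{\alpha t-\theta\cdot y}G_1g_t(y)=\sum_{i=0}^{y_2}\sum_n(\zeta_{i,y_2}*R_i)(n)\,W_i(t-c_1y_1-c_1n),\tag{15}$$
where
$$W_i(t)=\sum_{j\ge i}\sum_n\omega_{i,j}(n)\psi(c_1n+c_2j-t).$$

Let $W$ be the second sum in Lemma 4, for $a=\omega$. By (5),
$$W_i(t)=\sum_{l\ge i}\sum_n\Psi_{i,l}(n)W(t-c_1n-c_2l),\qquad \|\Psi_{i,l}\|_{\mathcal B}\le C\bar\varepsilon_l\quad(l>i).$$
The sequence $\bar\varepsilon$ belongs to $\mathcal B$, because it is monotone and summable. Applying (4) first in $n$ and then in $l$ gives
$$W_i(t)\le C\langle i\rangle\langle t\rangle^{-1/2},\qquad W_i(t)\sim W(t)\prod_{l>i}\Sigma\omega_l .$$

If $i\ge1$, or if the axis is transient, then $\zeta_{i,y_2}*R_i$ is bounded in $\mathcal B$. The $i$th term of (15) is then asymptotic to a positive multiple of $\chi(t)t^{-1/2}$.

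It remains to treat $i=0$ for a null axis. The function $W_0$ decays exponentially at $-\infty$. This follows from $\psi(t)\le e^{-ht}$, Lemma 5(a) at $u-hc_1$, and $\bar\xi_2(u-hc_1)>\bar\xi_2(u)$ for small $h>0$. Since $R_0(n)\sim Cn^{-1/2}$, the sum $\sum_nR_0(n)W_0(t-c_1n)$ is bounded and asymptotic to $C\chi(t)$. Convolution with $\zeta_{0,y_2}$ preserves this.

In both cases, (15) is at most $C\langle y\rangle^Ct^\kappa$. So Lemma 6 applies with $H(t)=\chi(t)t^\kappa e^{-\alpha t}$.

*Case (d).* Here $\theta_2<\bar\xi_2(\tau_1)$. We claim that
$$\tilde\nu(x)\le C\langle x_1\rangle^{\kappa_1}e^{-\delta x_2}+C\,1(\theta=\tau)\,e^{-\delta x_1},\tag{16}$$
and that $\kappa_1=\kappa_2=0$ if $\theta=\tau$. Given this, Theorem 1 and dominated convergence in (14) complete the proof.

First suppose that $\theta_2<\underline\xi_2(\tau_1)$. Then (16) follows from (11) on $\{x_2<x_1\}$. Elsewhere it follows from Lemma 2(b), since $\theta^{(1)}\in K$.

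Otherwise, axis 1 is autonomous and positive, and $\kappa_1=0$. If $\theta\ne\tau$, choose $\theta'=(\tau_1,\eta)\in\Gamma^\circ$ with $\theta_2\le\eta<\tau_2$. If $\theta=\tau$, take $\theta'=\tau$. In this case $\tau\in\Gamma^\circ$, so both axes are autonomous and positive.

For large $N$ and small $\delta$, we have $\sum_ep_x(e)e^{\theta'\cdot e+\delta|e|}\le1-\delta$ whenever $x_1,x_2>N$. A last exit decomposition gives, for such $x$,
$$\nu(x)e^{\theta'\cdot x}\le C\sum_{y:\,y_1\wedge y_2=N}\nu(y)e^{\theta'\cdot y}e^{-\delta|x-y|}.$$
By Theorem 1, $\nu(y)e^{\theta'\cdot y}$ is bounded on each fixed row. On each fixed column, it is bounded if $\theta=\tau$, and exponentially small otherwise. This proves (16). ∎

## 5 Sharpness of the summability conditions

**Theorem 3.** (a) Let $\epsilon_j\downarrow0$ with $\sum_jj\epsilon_j=\infty$. There is a chain satisfying (i), (iii), (iv) and $\varepsilon_j\le\epsilon_j$ for $j\ge1$, such that
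$$n^{-1}\log\nu(n,0)\to-\tau_1,\qquad n^{3/2}e^{\tau_1n}\nu(n,0)\to0 .$$

(b) Let $r(n)\downarrow0$ with $\sum_nr(n)=\infty$. There is a chain satisfying (i), (ii), (iv) and the inequalities in (iii), such that $e^{\tau_1n}\nu(n,0)$ oscillates between two distinct positive constants.

In both cases, $\nu(n,0)$ has none of the four types of exact asymptotics.

*Proof.* (b) Take two independent uniformized $M/M/1$ queues with rates $\lambda<\mu$, where $4(\lambda+\mu)\le1$. At the state $x$, multiply both arrival probabilities by $w(x_1+x_2+1)/w(x_1+x_2)$, and adjust the holding probability. Here
$$\log w(n+1)-\log w(n)=\pm\delta r(n).$$
Since $\sum r(n)=\infty$, the signs can be chosen so that $\log w$ oscillates between $-1$ and $1$. Detailed balance gives $\nu(x)=C(\lambda/\mu)^{x_1+x_2}w(x_1+x_2)$.

(a) Let $p(1,0)=p(0,1)=\lambda$ and $p(-1,0)=p(0,-1)=\mu$, where $0<\lambda<\mu$ and $\lambda+\mu=\frac12$. Let $p_0^{(1)}(0,1)=\eta$ and $p_0^{(1)}(-1,0)=1-\eta$. For a small $\delta$, put $g(j)=\prod_{l=1}^j(1-\delta\epsilon_l)$, and define, for $j\ge1$,
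$$p_j^{(1)}(e)=\frac{p(e)\,g(j+e_2)}{z_j\,g(j)},$$
where $z_j$ is the normalizing constant. Monotonicity of $\epsilon_j$ gives $z_j\ge1+(\mu-\lambda)\delta\epsilon_j$.

Let $P_2$ be the mirror image of $P_1$. Use $P_1$ on $\{x_2\le x_1\}\setminus\{0\}$ and $P_2$ on $\{x_1<x_2\}$. From $0$, jump to $(1,0)$ or $(0,1)$ with equal probability.

The kernel $\check P(x,y)=P_1(x,y)g(x_2)/g(y_2)$ has jump weights $p/z_j$ on row $j\ge1$. Let $\check P^M\ge\check P$ be obtained by replacing $z_j$ with $1$ for $j\ge M$. Take $u=\theta_1^{\max}$. For small $\eta$, all these kernels have $\|F_0\|_1\le1-\delta$. So both axes are transient, and by symmetry and Lemma 1 they are autonomous.

The proof of Lemma 5(a),(b) does not use that rows sum to one, so it applies to $\check P^M$. By (3) and (7), for $j\ge1$,
$$\Lambda(R^M_j)=(\Sigma R_j^M)^2\,\Sigma b^M_j\,\Sigma q^M_{j+1}\,\Lambda(R^M_{j+1})\le\Sigma\zeta^M_j\cdot\Lambda(R^M_{j+1}).$$
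Also $R^M_M=R$. As $M\to\infty$, the masses $\Sigma\zeta_j^M\le1$ decrease to the corresponding masses $\Sigma\check\zeta_j$ for $\check P$.

The nonincreasing sequence $h_j=\prod_{l\le j}\Sigma\check\zeta_l$ satisfies
$$\tilde q\,(h_{j-1}-2h_j+h_{j+1})=(z_j-1)h_j,\qquad\tilde q=e^{-\underline\xi}\Sigma q.$$
Summing twice gives $\sum_jj(z_j-1)h_j\le\tilde q$. Hence $h_j\to0$, and therefore $\Lambda(R_j^M)\to0$ for every $j\ge0$.

By (8), $n^{3/2}e^{\tau_1n}G_1(y,(n,0))\to0$ for each $y$. Comparison with $\check P^1$ bounds this quantity by $C\langle y\rangle^Ce^{\theta^{(1)}\cdot y}/g(y_2)$, and $1/g(j)=e^{o(j)}$. Thus (9) and (2) give $n^{3/2}e^{\tau_1n}\nu(n,0)\to0$.

Finally, let $h>0$. The walk tilted by $\theta^{(1)}$ has horizontal drift. By the local limit theorem, there are $\ell,k\ge1$ with $P_+^\ell(0,(k,0))\ge2e^{-(\tau_1+h)k}$. For a fixed high row $j$ and all large $n$, it follows that
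$$\nu(n+k,j)\ge e^{-(\tau_1+h)k}\nu(n,j).$$
Iterating and using (1), we get $\liminf n^{-1}\log\nu(n,0)\ge-\tau_1-h$. ∎

## 6 Application to a network with state dependent service rates

Consider the two node network of [11, Section 6]. Customers arrive simultaneously at both nodes at rate $\lambda$, and are routed between them with probabilities $p_{12},p_{21}<1$. We now let node $k$ serve at rate $\mu_k(n)>0$ when it holds $n\ge1$ customers. Assume that, for $k=1,2$,
$$\sum_nn|\mu_k(n)-\mu_k|<\infty,\qquad \lambda(1+p_{21})<\mu_1(1-p_{12}p_{21}),\qquad\lambda(1+p_{12})<\mu_2(1-p_{12}p_{21}).$$
This covers multiple servers, and also rates such as $\mu_k(1+n^{-a})$ with $a>2$.

After uniformization, (i) and (ii) hold, and (iii) holds with $r(n)=C\sum_k\sup_{l\ge n}|\mu_k(l)-\mu_k|$.

To check (iv), consider the curve $e^{\theta_2}=p_{21}e^{\theta_1}+1-p_{21}$. On it, services at node 2 do not change the mean of $e^{\theta\cdot x}$. So $\sum_ep_j^{(1)}(e)e^{\theta\cdot e}-1$ is, for every $j$, the same positive multiple of
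$$\lambda(e^{\theta_1+\theta_2}-1)+\mu_1\big(e^{-\theta_1}(p_{12}e^{\theta_2}+1-p_{12})-1\big).$$
This has a negative derivative at $\theta_1=0$. Hence $m\cdot(1,p_{21})<0$, and $e^{\theta\cdot x}$ is $P_1$-superharmonic for small $\theta_1>0$. Thus $\beta_1>0$, and similarly $\beta_2>0$.

Theorems 1 and 2 therefore apply. Taking total masses in (7) gives $f_1$ as a continued fraction in the rates $\mu_2(j)$, and similarly for $f_2$. These determine all decay rates and exponents.

## 7 Concluding remarks

(*The arithmetic case*) We have not extended the periodic asymptotics of [11]. However, the conjecture made after Theorems 6 and 7 there, that the factor $1+b(-1)^n$ has $|b|<1$, has a short proof.

Under their condition (B1), one of the jumps $(\pm1,0)$, $(0,1)$ has positive probability on axis 1. The last can be followed by an interior jump $(\pm1,-1)$. So, for one choice of sign, $\nu(n\pm1,0)\ge\delta\nu(n,0)$ for all $n\ge2$. This excludes $b=\pm1$.

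(*Slower convergence*) Theorem 3 shows that other behaviour occurs beyond (ii) and (iii), but we have not classified it. For $\varepsilon_j$ of exact order $j^{-2}$, we expect a continuum of exponents.

(*Modeling extensions*) The proof of Lemma 3 uses only geometric recurrence and Lemma 2(c), so it works in any dimension. The skip free assumption enters through (7) and (8), and we have not removed it.

## Appendix

### A. Proof of Lemma 2

(a) Let $A(j,j')=\sum_np_j^{(1)}(n,j'-j)e^{\theta_1n}$. This matrix is irreducible, and $f_1(\theta_1)<1$. So $G=\sum_\ell A^\ell$ has finite entries.

Let $w(j)=e^{\theta_2j}$. For some $N$, we have $Aw\le(1-\delta)w+C1_{[0,N)}$. Iteration gives $\delta Gw\le w+CG1_{[0,N)}$.

Since $Aw\le w$ on $[N,\infty)$, the total weight of first passages from $j\ge N$ to $N-1$ is at most $w(j)/w(N-1)$. Hence $G1_{[0,N)}\le Cw$, and $w\le Gw\le Cw$. As $AGw=Gw-w$, we can take $V_\theta(x)=e^{\theta_1x_1}Gw(x_2)$.

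(b) By symmetry, let axis 2 be autonomous. Fix $\theta\in K^\circ$ and a positive $\theta^0\in K^\circ$. Choose $\theta'\in K^\circ$ with $\theta_1'>\max(\theta_1,\theta_1^0,\theta_1^{(2)})$. Then choose $\theta''\in K^\circ$ so close to $\theta^{(2)}$ that $\theta''_1<\theta'_1$ and $\theta_2''>\max(\theta_2,\theta^0_2,\theta_2')$. Put
$$V(x)=V_{\theta'}(x)+V^{(2)}_{\theta''}(x)+e^{\theta\cdot x}+e^{\theta^0\cdot x}\ge1,$$
where $V^{(2)}$ is the function of (a) for axis 2.

When both coordinates are large, each term is strictly contracted by $P$. Far out in any fixed strip along axis 1, the first term dominates the others, and $p_x$ is close to $p_{x_2}^{(1)}$. The second term plays this role along axis 2.

So $PV\le(1-\delta)V$ outside a finite set. By the geometric drift criterion [15, Chs. 14–15], this implies positive recurrence, an exponential moment for return times, and $\nu(V)<\infty$.

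(c) When both coordinates exceed a large $N$, use finitely many paths of $P_+$. Far out in the two remaining strips, use finitely many paths of $P_1$ and $P_2$. Only finitely many states remain, and $P$ is irreducible. ∎

### B. Proof of Lemma 4

The law $a$ has span one, and lies in the normal domain of attraction of a one-sided stable law of index $\frac12$. Let $\phi$ be the density of that law. Gnedenko's local limit theorem [9, §50] states that
$$k^2a^{*k}(n)-\phi(n/k^2)\to0\quad\text{uniformly in }n.$$
So $a^{*k}\le Ck^{-2}$. Next,
$$|n|a^{*k}(n)=k\Big|\sum_ll\,a(l)a^{*(k-1)}(n-l)\Big|\le Ck\sum_l\langle l\rangle^{-1/2}a^{*(k-1)}(n-l).$$
Splitting the last sum at $|l|=k^2$ gives $|n|a^{*k}(n)\le C$. Splitting it at $|l|=|n|/2$, and using the bound just obtained, gives $|n|a^{*k}(n)\le Ck|n|^{-1/2}$.

Consider either sum in the lemma, and denote its argument by $t$. For large $|t|$, the terms with $k\le\eta|t|^{1/2}$ contribute at most $C\eta^2|t|^{-1/2}$. The terms with $k\ge|t|^{1/2}/\eta$ contribute at most $C\eta|t|^{-1/2}$. Taking $\eta=1$ gives the global bounds.

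In the middle range, insert the local limit theorem. For the second sum, also apply (6) on long blocks of consecutive $k$. This yields Riemann sums for a positive multiple of $t^{-1/2}\int z^{-2}\phi(z^{-2})\,dz$, with the extra factor $\chi(t)$ in the second case. Let $\eta\to0$. ∎

### C. Proof of Lemma 5

*The homogeneous walk.* Let $u$ be critical. The walk $Y_\ell$ tilted by $(u,\underline\xi)$ has mean $v=(v_1,0)$ with $v_1>0$. Adding a holding probability does not change $\zeta$, so we may assume that $Y$ is aperiodic. The cyclic lemma gives
$$\zeta(n)=\sum_\ell\ell^{-1}\mathbb P(Y_\ell=(n,-1)).$$

We use the local central limit theorem [19, §7], together with the bound
$$\mathbb P(Y_\ell=x)\le C\ell^{-1}e^{-\delta|x-\ell v|^2/\ell}.$$
This bound follows by halving the walk and applying Hoeffding's inequality to one half. Summing over $\ell$ shows that $\zeta(n)\sim Cn^{-3/2}$, and that $\zeta$ decays exponentially at $-\infty$. By (3) and (7), $R$ and $\omega$ also belong to $\mathcal A$ and have positive tail constants.

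Now let $u\in(0,\theta_1^{\max}]$ be arbitrary. Consider the walk tilted by $(u,\underline\xi)$ and killed below row $1$. As in (8), its Green function from row $k$ to row $j$ is the sequence
$$g(k,j)=\sum_{i=1}^{k\wedge j}e^{-(\bar\xi-\underline\xi)(j-i)}\,\zeta^{*(k-i)}*R*\omega^{*(j-i)}.$$
Hence $\|g(k,j)\|\le C(k\wedge j)$, where Lemma 4 is used in the critical case. In that case, Lemma 4 and (3) also give $[g(k,j)]\le Ckj$.

*High rows.* Relabel the rows $N,N+1,\dots$ as $1,2,\dots$. Let $D$ be the difference between the tilted kernels of $P_1$ and $P_+$ on these rows. It is tridiagonal. Its entries in row $j$ are sequences supported on $\{-1,0,1\}$, of norm at most $C\varepsilon_{N-1+j}$. We have
$$R_N=\sum_{k\ge0}\big(g(Dg)^k\big)(1,1),$$
provided that the series with $|D|$ in place of $D$ converges. Put $\Delta_N=\sum_{j\ge1}j\varepsilon_{N-1+j}$, which tends to $0$ by (ii).

The $k$th term is a sum of convolutions
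$$g(1,j_1)*D(j_1,j_1')*g(j_1',j_2)*\dots*D(j_k,j_k')*g(j_k',1),\qquad|j_l'-j_l|\le1.$$
Bound the two outer factors by $C$, and bound $\|g(j_l',j_{l+1})\|$ by $Cj_{l+1}$. The $k$th term then has norm at most $C^k\bar\varepsilon_N\Delta_N^{k-1}$. So $\|R_N-R\|\le C\bar\varepsilon_N$ for large $N$.

In the critical case, we also apply (3). If the distinguished factor is a $g$, bound it by $C$ times the product of its two indices. Bound the $g$'s to its left by their first index, and those to its right by their second index. If the distinguished factor is a $D$, bound every $g$ by its second index.

Either way, each $j_l$ is used once. So the $k$th term has $[\cdot]$-norm at most $C(2k+1)^{5/2}(C\Delta_N)^k$. Hence $R_N\to R$ in $\mathcal A$, and $\Lambda(R_N)>0$ for large $N$.

*Low rows.* By (i), $b_j\ne0$ and $q_{j+1}\ne0$ for $j\ge0$. If $u\le\beta_1$, then $f_1(u)\le1$. Upward induction in (7) gives $\|R_j\|_1<\infty$ and $\|F_j\|_1<1$ for all $j\ge1$.

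In the critical case, downward induction with (3) then shows that $F_j$ for $j\ge0$ and $R_j$ for $j\ge1$ belong to $\mathcal A$, with positive tail constants. Together with (5), this proves (a) and (b) for $u\le\beta_1$.

If axis 1 is positive, choose $N$ such that $\|R_N\|_1$ is finite at two values of $u$ on either side of $\beta_1$. By convexity, it is continuous near $\beta_1$. The finitely many strict inequalities $\|F_j\|_1<1$, $1\le j<N$, therefore persist near $\beta_1$. This extends (a). It also shows that $f_1$ is finite near $\beta_1$, so that $f_1(\beta_1)=1$.

*Row zero.* For $u<\beta_1$, we have $\|F_0\|_1<1$, so $R_0\in\ell^1$. This also gives the exponential decay at $-\infty$ for $u=\beta_1$. Now let $u=\beta_1$.

- If axis 1 is positive, then $F_0$ is a probability law with mean $f_1'(\beta_1)>0$. Its support generates $\mathbb Z$ by (i), so the renewal theorem gives $R_0(n)\to C$.
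- If axis 1 is null, apply Lemma 4 to $F_0$.
- If axis 1 is transient, apply (3).

This proves (c). ∎
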